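\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace,url}

\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\P}{\ensuremath{\mathcal{P}}\xspace}
\newcommand{\opt}{\ensuremath{\mathrm{opt}}}
\newcommand{\HittingSet}{\textsc{Hitting Set}\xspace}
\newcommand{\HPG}{\textsc{Hitting Paths in a Graph}\xspace}

\title{Hitting Paths in Graphs with One Bit per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In \HPG we receive a graph~$G$, a family~$\P$ of simple paths in~$G$, and an integer~$t$, and must decide whether at most~$t$ vertices suffice to meet all the paths. Jansen solved this problem in time $2^{5k}(|G|+|\P|)^{\Oh(1)}$, where~$k$ is the cyclomatic number of~$G$. His proof goes through flower graphs, canonical greedy solutions, and multiple valued logic. We give a short, self-contained proof that needs none of these. One exchange argument shows that an optimal solution can be described by one bit per vertex. In terms of these bits every constraint is a telescoping sum, and after fixing at most~$5k$ of them an ordinary 2-SAT instance remains. The same exchange argument also lowers the exponential factor from~$32^k$ to~$14.66^k$.
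\end{abstract}

\section{Introduction}

\HittingSet asks for a smallest set of elements that meets every member of a given set family. The problem is NP-hard, but a greedy algorithm solves it when the sets are subtrees of a tree. Jansen~\cite{Jansen17} investigated how much of this tractability survives when~$k$ edges are added to the tree, that is, when the host graph has \emph{cyclomatic number}~$k$. He showed that hitting subtrees with three leaves is W[1]-hard for this parameter. His main theorem states that paths, in contrast, can be hit optimally in time $2^{5k}(|G|+|\P|)^{\Oh(1)}$.

The proof of that theorem has several layers. The graph is cut into~$\Oh(k)$ pieces, and the number of solution vertices in each piece is guessed. The graph and its paths are then rewritten into an instance on a \emph{flower}. On each petal of the flower, a greedy procedure defines one canonical solution per starting position. Separate lemmas show that the valid starting positions are contiguous, that the canonical solutions move monotonically, that they suffice, and that hitting a prefix or suffix of a petal is a threshold condition. This yields a 2-SAT formula in multiple valued logic, which is finally translated into a Boolean one.

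\textbf{Our results.}
We prove Jansen's theorem, with the same deterministic time bound, by writing down the Boolean instance directly (Theorem~\ref{thm:main}). The idea is to record \emph{how many} solution vertices lie in each suffix of a piece, rather than where they lie. For the lexicographically first optimal solution, each count equals a precomputed lower bound or exceeds it by one (Lemma~\ref{lem:bit}). A count is therefore a single bit. The number of solution vertices on a path is a sum of differences of counts. Everything in this sum cancels, except for counts of whole pieces and at most two counts at the ends of the path (Lemma~\ref{lem:two}). Guessing the bits of the whole pieces thus leaves 2-SAT.

After the removal of leaves, the graph and the paths are never modified. Paths inside a piece and paths across pieces give the same kind of constraint, and neither empty budgets nor cycles need separate treatment. The only outside tools are the greedy algorithm for intervals and an algorithm for Boolean 2-SAT. As a by-product, a few lines of counting improve the factor~$2^{5k}$ to~$14.66^k<2^{4k}$ (Corollary~\ref{cor:faster}).

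\textbf{Related work.}
To our knowledge, Jansen's is the only earlier proof. Aravind and Saxena~\cite{AravindS24} applied his algorithm, flowers included, to the problem of hitting geodesic intervals; see Gima et al.~\cite{GimaKOOT25} for more on that problem.

We keep Jansen's preprocessing, his decomposition of the graph, and his plan of guessing one bit per piece before calling 2-SAT. The exchange in Lemma~\ref{lem:bit} is also his: he applies it to whole pieces to limit their budgets~\cite[Lemma~5]{Jansen17}. Our observation is that, with lexicographic tie-breaking, it applies to all suffixes at once, which makes the entire analysis of flowers unnecessary. Passing to cumulative sums and fixing their total is a classical device for covering problems on a circle, used by Bartholdi, Orlin, and Ratliff~\cite{BartholdiOR80}. Bounded integer programs with two variables per inequality are known to reduce to 2-SAT (see Hochbaum et al.~\cite{HochbaumMNT93}). We do not need that reduction, because our variables are Boolean from the start.

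\textbf{Organization.}
Section~\ref{sec:prelims} describes the decomposition and the two tools. Section~\ref{sec:alg} presents the algorithm and its analysis.

\section{Preliminaries}\label{sec:prelims}

\textbf{Graphs.}
Graphs are finite, simple, and undirected. A graph with~$n$ vertices, $m$~edges, and~$c$ components has cyclomatic number~$m-n+c$. We write~$d(v)$ for the degree of~$v$, and~$N(A)$ for the set of vertices outside~$A$ that have a neighbor in~$A$. Paths are simple and have at least one vertex. In set operations, a path stands for its vertex set.

Let~$G$ be a connected graph of minimum degree at least two and cyclomatic number~$k$. Let~$S$ consist of an arbitrary vertex~$r$ together with all vertices of degree at least three. The components of~$G-S$ are called \emph{threads}. The \emph{blocks} of~$G$ are the threads and the singletons~$\{s\}$ with~$s\in S$; they partition~$V(G)$. The following count is standard.

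\begin{proposition}\label{prop:blocks}
Each thread is an induced path joined to~$S$ by exactly two edges. There are at most~$5k$ blocks.
\end{proposition}
\begin{proof}
The vertices of a thread have degree two in~$G$. A thread is not a cycle, since it would then be a component of~$G$ that misses~$r$. This gives the first statement. Next,
\begin{equation}\label{eq:degrees}
\sum_{s\in S}(d(s)-2)=\sum_{v\in V(G)}(d(v)-2)=2m-2n=2k-2.
\end{equation}
The term of~$r$ is nonnegative and all other terms on the left are positive, so $|S|\le 2k-1$. There are at most $\frac12\sum_{s\in S}d(s)=|S|+k-1$ threads, and hence at most $2|S|+k-1\le 5k-3$ blocks.
\qed
\end{proof}

\textbf{Hitting set.}
Given a family~$\P$ of paths and a set~$A\subseteq V(G)$, let~$\opt(A)$ be the minimum size of a subset of~$A$ that hits all members of~$\P$ contained in~$A$. Every hitting set~$X$ for~$\P$ satisfies $|X\cap A|\ge\opt(A)$. If~$A$ induces a path, these members are intervals, and~$\opt(A)$ can be computed in polynomial time: repeatedly select the leftmost right endpoint of an interval that is not yet hit. This is optimal because the intervals that cause a selection are pairwise disjoint.

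\textbf{2-SAT.}
Satisfiability of a Boolean CNF formula with at most two literals per clause can be decided in linear time~\cite{AspvallPT79}. Any constraint on at most two Boolean variables is a conjunction of at most four such clauses, one to exclude each violating assignment. (A false constraint without variables gives the empty clause.)

\section{Algorithms}\label{sec:alg}

We consider the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\HPG \hfill \textbf{Parameter:} $k$.\\
\textbf{Input:} A graph~$G$ of cyclomatic number~$k$, a family~$\P$ of simple paths in~$G$, and an integer~$t$.\\
\textbf{Question:} Does~$\P$ have a hitting set~$X\subseteq V(G)$ with~$|X|\le t$?
\end{minipage}}
\medskip

Section~\ref{sec:bits} encodes an instance by inequalities over Boolean variables, and Section~\ref{sec:solve} solves them. The three lemmas assume that~$G$ is connected and has minimum degree at least two. The proof of Theorem~\ref{thm:main} removes this assumption.

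\subsection{One Bit per Vertex}\label{sec:bits}

Number the vertices~$1,\ldots,n$ by listing~$S$ first and then the threads one after another, each from one end to the other. The first vertex of a block is its \emph{head}. The \emph{tail}~$T_v$ of a vertex~$v$ consists of~$v$ and all later vertices of its block. Every tail induces a path, so all values~$\opt(T_v)$ can be computed in polynomial time.

If~$v\notin S$, exactly two edges leave~$T_v$, and each leads to~$S$ or to the predecessor of~$v$ on its thread. Hence
\begin{equation}\label{eq:order}
|N(T_v)|\le 2,\quad\text{and all vertices of $N(T_v)$ precede all vertices of $T_v$.}
\end{equation}

\begin{lemma}\label{lem:bit}
There is a minimum hitting set~$X$ for~$\P$ such that
\[
e_v:=|X\cap T_v|-\opt(T_v)\in\{0,1\}\qquad\text{for every vertex~$v$.}
\]
Moreover, if~$v\notin S$ and~$e_v=1$, then~$X\cap N(T_v)=\emptyset$.
\end{lemma}
\begin{proof}
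Let~$X$ be the lexicographically first minimum hitting set. This means that for every other minimum hitting set~$X'$, the smallest vertex of the symmetric difference~$X\triangle X'$ lies in~$X$. We always have~$e_v\ge0$, and for~$v\in S$ we have $e_v\le|T_v|=1$. So let~$v\notin S$ and~$e_v\ge 1$.

Choose a set~$Y\subseteq T_v$ that attains~$\opt(T_v)$, and put
\[
D:=N(T_v)\setminus X,\qquad X':=(X\setminus T_v)\cup Y\cup D.
\]
Then~$X'$ is a hitting set. Indeed, a member of~$\P$ that avoids~$T_v$ is hit by~$X\setminus T_v$, one inside~$T_v$ is hit by~$Y$, and any other contains a vertex of~$N(T_v)\subseteq X'$. As $|X'|=|X|-e_v+|D|$, the minimality of~$X$ gives~$|D|\ge e_v$.

Suppose that~$|D|=e_v$. Then~$X'$ is a minimum hitting set and~$D\ne\emptyset$. Since $D\subseteq X\triangle X'\subseteq D\cup T_v$, property~\eqref{eq:order} puts the smallest vertex of~$X\triangle X'$ in~$D$, hence outside~$X$. This contradicts the choice of~$X$. Therefore $1\le e_v<|D|\le|N(T_v)|\le2$, which forces~$e_v=1$ and~$D=N(T_v)$.
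\qed
\end{proof}

Introduce a variable~$y_v\in\{0,1\}$ for each vertex~$v$, and define the linear expressions
\[
c_v:=\opt(T_v)+y_v,\qquad
x_v:=\begin{cases}
c_v & \text{if $v$ is the last vertex of its block,}\\
c_v-c_{v+1} & \text{otherwise.}
\end{cases}
\]
The intended meaning is that~$c_v$ counts the solution vertices in~$T_v$, so that~$x_v$ tells whether~$v$ is in the solution. Write $x(W):=\sum_{v\in W}x_v$. Let~$\Phi$ be the following system in the variables~$y_1,\ldots,y_n$:
\[
x_v\ge0\quad(v\in V(G)),\qquad x(P)\ge1\quad(P\in\P),\qquad x(V(G))\le t.
\]

\begin{lemma}\label{lem:equiv}
The system~$\Phi$ has a solution in~$\{0,1\}^n$ if and only if~$\P$ has a hitting set of size at most~$t$. In that case, setting $y_v=e_v$ as in Lemma~\ref{lem:bit} gives a solution.
\end{lemma}
\begin{proof}
In any solution the~$x_v$ are nonnegative integers. The set $\{v: x_v>0\}$ then hits every~$P\in\P$ and has size at most $x(V(G))\le t$.

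Conversely, suppose that a hitting set of size at most~$t$ exists. Take~$X$ from Lemma~\ref{lem:bit} and set~$y_v:=e_v$. Then~$c_v=|X\cap T_v|$ for all~$v$. Thus~$x$ is the indicator vector of~$X$, and all inequalities hold.
\qed
\end{proof}

\subsection{Hitting Paths Using Boolean 2-SAT}\label{sec:solve}

Call~$y_v$ a \emph{head variable} if~$v$ is the head of a block. The inequalities of~$\Phi$ may be long, but almost all of their variables are of this kind. For example, let~$P$ consist of a tail~$T_u$ of one thread, a vertex~$s\in S$, and a proper prefix $h,\ldots,w-1$ of another thread. Then $x(P)=c_u+c_s+c_h-c_w$, where~$s$ and~$h$ are heads.

\begin{lemma}\label{lem:two}
After cancellation, each inequality of~$\Phi$ contains at most two variables that are not head variables.
\end{lemma}
\begin{proof}
Each inequality bounds a sum~$x(W)$, where~$W$ is~$V(G)$, a single vertex, or a path. If~$v$ is not a head, then~$\{v-1,v\}$ is an edge of a thread. The variable~$y_v$ has coefficient~$+1$ in~$x_v$, coefficient~$-1$ in~$x_{v-1}$, and occurs in no other~$x_u$. It therefore survives in~$x(W)$ only if this edge has exactly one end in~$W$.

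There are at most two such thread edges, because vertices of threads have degree two in~$G$. This is immediate for~$V(G)$ and for a single vertex. On a longer path, an interior vertex of degree two has both its edges on the path, and each of the two endpoints, if it has degree two, has only one edge off the path.
\qed
\end{proof}

\begin{theorem}[Jansen~{\cite[Theorem~2]{Jansen17}}]\label{thm:main}
There is a deterministic algorithm that decides \HPG in time $2^{5k}(|G|+|\P|)^{\Oh(1)}$.
\end{theorem}
\begin{proof}
First make~$G$ connected by adding bridges between its components. Then, while there is a vertex~$v$ of degree at most one, delete it as follows.
\begin{itemize}
\item If~$\{v\}\in\P$, then every hitting set contains~$v$. Discard the paths through~$v$ and decrease~$t$ by one.
\item Otherwise, each member of~$\P$ through~$v$ ends in~$v$ and contains the unique neighbor of~$v$. A hitting set can use this neighbor instead of~$v$, or drop~$v$ if it is isolated. Remove~$v$ from all paths.
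\end{itemize}
These steps preserve the answer and the cyclomatic number, and the deletions do not disconnect~$G$. If no vertex remains, accept exactly when~$t\ge0$. Otherwise~$G$ is connected and has minimum degree at least two.

Construct~$\Phi$, and try every assignment to its head variables. By Proposition~\ref{prop:blocks} there are at most~$2^{5k}$ of them. By Lemma~\ref{lem:two}, each leaves $n+|\P|+1$ constraints on at most two Boolean variables apiece, which we solve as a 2-SAT instance. Accept if one of these instances is satisfiable. This decides whether~$\Phi$ has a solution, so the answer is correct by Lemma~\ref{lem:equiv}.
\qed
\end{proof}

The last sentence of Lemma~\ref{lem:bit} has not been used so far. It allows us to skip most assignments.

\begin{corollary}\label{cor:faster}
The factor~$2^{5k}$ in Theorem~\ref{thm:main} can be replaced by $(9+4\sqrt2)^k\le14.66^k$.
\end{corollary}
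\begin{proof}
On a yes-instance it suffices that the algorithm tries the head values of the solution~$y_v=e_v$. Let $Z:=\{s\in S: y_s=0\}$. Every vertex of~$S\setminus Z$ lies in~$X$. So by Lemma~\ref{lem:bit}, the head of a thread has value~$1$ only if both edges leaving the thread go to~$Z$. At most $\frac12\sum_{s\in Z}d(s)$ threads have this property. We enumerate all~$Z\subseteq S$ and, for each, all subsets of these threads. The number of assignments tried is at most
\[
\sum_{Z\subseteq S}\ \prod_{s\in Z}2^{d(s)/2}=\prod_{s\in S}\bigl(1+2^{d(s)/2}\bigr).
\]
Put~$\alpha:=1+2\sqrt2$. For~$d\ge3$ we have $1+2^{d/2}\le\alpha^{d-2}$: equality holds at~$d=3$, and increasing~$d$ by one multiplies the left side by less than~$\sqrt2<\alpha$. Only~$r$ can have degree two in~$S$, in which case its factor is~$3$. By~\eqref{eq:degrees}, the product is at most $3\alpha^{2k-2}\le\alpha^{2k}=(9+4\sqrt2)^k$.
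\qed
\end{proof}

\section{Conclusion}

The tractability of \HPG rests on two facts. A tail of a thread has at most two neighbors, which makes the variables Boolean. A path has at most two ends, which makes the clauses binary. For a subtree with three leaves, the count in Lemma~\ref{lem:two} gives clauses of size three, in line with Jansen's W[1]-hardness result for such subtrees. We leave two questions open.
\begin{enumerate}
\item How far can the base in Corollary~\ref{cor:faster} be lowered?
\item In particular, can one guess only the at most~$2k-1$ bits of~$S$, and otherwise avoid branching on each thread, to reach time $4^k(|G|+|\P|)^{\Oh(1)}$?
\end{enumerate}

\end{document}
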